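# Once-reinforcement can make a recurrent graph transient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Once-reinforced random walk gives weight $a>1$ to the edges it has crossed and weight $1$ to all others. We show that this attraction to the past can destroy recurrence. For every $a>1$ there is a periodic subgraph of a strip in $\mathbb Z^2$ on which the walk escapes at positive speed, although it is recurrent for both weak and strong reinforcement. There is also a single subgraph of $\mathbb Z^2$ on which the walk is transient for every $a>1$.

## 1. Introduction

Let $G$ be a connected graph of bounded degree and let $a\ge1$. The once-reinforced random walk ORRW($a$), introduced by Davis [5], crosses an incident edge with probability proportional to its weight. The weight is $a$ if the edge has been crossed before, in either direction, and $1$ otherwise. For $a=1$ this is simple random walk. We call the walk *recurrent* if almost surely it visits every vertex infinitely often, and *transient* if almost surely it visits every vertex finitely often.

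Reinforcement draws the walk back to places it has already been. This raises two basic questions.

1. Is ORRW($a$) recurrent on every graph on which simple random walk is recurrent?
2. More generally, does recurrence persist when $a$ is increased?

**Previous results.** The known cases all pointed to positive answers.

- The walk is recurrent for all $a>1$ on $\mathbb Z$ (Davis [5]) and on $\mathbb Z\times\{0,1\}$ (Sellke [13]).
- On wider strips it is recurrent for small reinforcement [13]. On $\mathbb Z\times\Gamma$, with $\Gamma$ finite and connected, it is recurrent for large reinforcement (Vervoort [14]; Kious, Schapira and Singh [9]).
- On trees, Question 1 has a positive answer (Amir, Benjamini, Gurel-Gurevich and Kozma [1]). Moreover, each tree has a critical parameter, with transience below it and recurrence above it (Collevecchio, Kious and Sidoravicius [4], following [10]).

Keane's question about $\mathbb Z^2$ (see [6]) and the problem of intermediate reinforcement on strips (see [7]) are special cases of Question 1. Recent progress on lattices concerns transience in dimension at least six (Elboim and Kozma [7]) and the size of the range (Bou-Rabee and Peres [3]).

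A transient walk with increasing weights on $\mathbb Z^2$ is constructed in [1]. Its rule has a built-in direction: it strengthens the edge to the walker's right. To our knowledge, Questions 1 and 2 were open for ORRW itself.

**New results.** Both questions have negative answers, even among subgraphs of $\mathbb Z^2$.

**Theorem 1.** For every $a>1$ there is a connected induced subgraph $G$ of a strip $\mathbb Z\times\{0,\dots,d\}$, of maximum degree $3$ and invariant under a nonzero horizontal translation, such that for walks started at the origin:

1. ORRW($a$) is transient, and $X_n/n\to(s,0)$ almost surely for a constant $s>0$.
2. ORRW($b$) is recurrent for all $b\ge 1$ sufficiently close to $1$, and for all sufficiently large $b$.

**Theorem 2.** There is a connected induced subgraph of $\mathbb Z^2$, of maximum degree $3$, on which ORRW($a$) is transient for every $a>1$.

We do not settle recurrence on $\mathbb Z^2$ itself or on full strips. The theorems show that no proof of recurrence there can extend to all subgraphs.

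**Method.** Luo, Ephremides and Pappas [12] sample a Wiener process only at *innovations*, the times when it extends its explored range by a fixed amount. They observe that the directions of the innovations form a two-state Markov chain, which reverses with probability $1/(n+2)$ after the $n$th innovation.

We sample ORRW in the same way, at the times when it crosses a new edge. The reversal probability becomes $a/(n+R+2a)$, where $R$ is the resistance of any explored obstacle between the two frontiers. This chain shows that on a suitable theta graph the innovations have nonzero mean circulation (§3). We then place many theta graphs across one short segment (§4, §6). Their circulations add up to a drift large enough to force transience (§5).

## 2. Preliminaries

We use continuous time, as in Rubin's construction [5]. Each directed edge $(p,q)$ has an independent unit-rate Poisson clock. The clock runs only while the walker is at $p$, at a speed equal to the current weight of the edge. When it rings, the walker jumps to $q$. The jump chain is ORRW($a$).

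Let $L_p(t)$ be the time spent at $p$ up to time $t$, called the local time. Transition probabilities are bounded below. Hence, almost surely, if one vertex is visited infinitely often then all are.

**Restriction.** Call a connected subgraph $H$ a *piece* of $G$ if no two of its vertices are joined by a path that uses no edge of $H$. Every excursion out of a piece returns, if at all, to the vertex where it began. Erasing these excursions gives ORRW on $H$, driven by the clocks of $H$ alone and stopped if some excursion never ends. The unstopped walks on edge-disjoint pieces are therefore independent.

**Martingales.** An *innovation* is a first crossing of an edge. Let $n_{pq}(t)$ count the jumps from $p$ to $q$. Let $i_{pq}(t)$ indicate that an innovation from $p$ to $q$ has occurred. Then

$$M_{pq}=n_{pq}+(a-1)i_{pq}-aL_p \tag{1}$$

is a martingale with predictable quadratic variation at most $a^2L_p$. Indeed, while the walker is at $p$, the sum of the first two terms jumps either by $a$ at rate $1$ or by $1$ at rate $a$.

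For a function $f$ on the vertices, put

$$F_f(t)=\sum_{(p,q)} i_{pq}(t)\,(f(q)-f(p)),\qquad \Delta f(p)=\sum_{q\sim p}(f(q)-f(p)).$$

Summing (1) with weights $f(q)-f(p)$ shows that

$$f(X_t)+(a-1)F_f(t)-a\sum_p\Delta f(p)L_p(t) \tag{2}$$

is a martingale on any finite graph, or when stopped on leaving a finite set. Such martingales go back to [13, 14]. On a finite graph we write $F_f=F_f(\infty)$. The *cover time* is the time of the last innovation.

**Lemma 3.** Let a finite connected graph have $m$ edges, $j$ leaves, and cycle rank $g=m-|V|+1$. At the cover time, $\mathbb E L_p\le(1+g+j)m$ for every vertex $p$.

*Proof.* Consider time $0$, or the time of an innovation other than the last, and let $x$ be the position. Until the next innovation, the walk has symmetric rates $a$ on the crossed edges and is killed at rate $1$ per incident uncrossed edge.

Its Green function satisfies $\mathcal G(x,p)=\mathcal G(p,x)\le\mathcal G(x,x)$. The last quantity is the effective resistance from $x$ to the cemetery. It is always at most $m$, and it is at most $1$ if $x$ has an uncrossed edge.

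The vertex $x$ has an uncrossed edge unless the innovation led to a leaf or to a previously visited vertex. This happens at most $j+g$ times. Summing over the $m$ waiting periods proves the claim. ∎

## 3. The directions of innovations

Fix $a>1$. Constants in this section depend only on $a$.

### The ray

For ORRW on $\{0,1,2,\dots\}$ started at $0$, let $I(x)$ be the number of edges crossed by the time the local time at $0$ reaches $x$. We take the right-continuous version.

**Lemma 4.** The process $I$ is an increasing Markov jump process that leaves state $k$ at rate $a/(k+a)$. It visits each $k\ge1$ independently with probability $a/(k+a)$. Moreover,

$$\mathbb E I(x)=\frac{ax}{a-1},\qquad \mathbb P(I(x)<y)\le\frac{y+1}{x}.$$

*Proof.* When $k$ edges have been crossed, the effective conductance from $0$ to $k+1$ is $a/(k+a)$. This is the rate of excursions that contain an innovation.

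After the $k$th innovation, the walk returns to $0$ before the next innovation with probability $(a/k)/(1+a/k)=a/(k+a)$, independently of the past. These probabilities have infinite sum, so all excursions end.

The mean jump of $I$ from state $i$ is $\sum_{k>i}\pi_k$, where $\pi_k=\prod_{l=i+1}^{k-1}l/(l+a)$. We have

$$(a-1)\pi_k=(k+a-1)\pi_k-(k+a)\pi_{k+1},$$

and $k\pi_k\to0$. So the mean jump is $(i+a)/(a-1)$, and $I$ has constant drift $a/(a-1)$.

Finally, the expected time that $I$ spends in each state is $1$. Markov's inequality gives the last bound. ∎

### Two frontiers

Suppose exactly two uncrossed edges touch the explored region, and the walker stands at the explored end of one of them. Let $\rho$ be the effective resistance between their explored ends, computed with unit edge resistances. The two ways out have resistances $1$ and $1+\rho/a$. Hence

$$\mathbb P(\text{the next innovation is at the other frontier})=\frac{a}{\rho+2a}. \tag{3}$$

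For $a=1$ and $\rho=n$ this is the reversal probability of [12]. The Beta limit in the next lemma is familiar for chains of this type [8].

**Lemma 5.** For ORRW on $\mathbb Z$, let $K_n$ be the number of rightward innovations among the first $n$. Then $K_n/n$ converges in law to a $\mathrm{Beta}(a,a)$ variable $\beta$, and
$$\mu:=\mathbb E|2\beta-1|<\tfrac12 .$$

*Proof.* Let $w_n(k)=\binom nk (a)_k(a)_{n-k}/(2a)_n$, with rising factorials. We claim that the event $\{K_n=k\}$ has probability $\frac kn w_n(k)$ jointly with a rightward $n$th innovation, and $\frac{n-k}{n}w_n(k)$ jointly with a leftward one.

This holds for $n=1$. By (3), the induction step for a rightward innovation is

$$w_n(k)\,\frac{k(n+a)+(n-k)a}{n(n+2a)}=w_n(k)\,\frac{k+a}{n+2a}=\frac{k+1}{n+1}\,w_{n+1}(k+1).$$

The leftward case is symmetric. Thus $K_n$ has the Pólya urn law $w_n$, which gives the limit.

The density of $|2\beta-1|$ on $[0,1]$ is proportional to $(1-x^2)^{a-1}$. It is strictly decreasing, so its mean is less than $1/2$. ∎

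### Circulation on a theta graph

Let $\Theta(\ell,m)$ consist of two vertices $o,w$ joined by three internally disjoint paths. Two of them, $P_1$ and $P_2$, have length $\ell$. The third, $P_3$, has length $m$.

Start the walk at $o$. Let $\sigma_i$ be the number of edges of $P_i$ first crossed towards $w$, minus the number first crossed towards $o$. Define the *circulation*

$$\chi=\tfrac12(\sigma_1+\sigma_2)-\sigma_3 .$$

**Proposition 6.** There are $c>0$ and an integer $\lambda\ge1$ such that $\mathbb E\chi\ge c\ell$ on $\Theta(\ell,\lambda\ell)$ for infinitely many even $\ell$.

*Proof.* Let $B$ be the cycle $P_1\cup P_2$. Its resistance between $o$ and $w$ is $R=\ell/2$. Form $B^*$ by attaching to $B$ an infinite ray at $o$ and another at $w$.

For the walk on $B^*$, let $\tau_n$ be the time of the $n$th innovation on the rays. Put $D_n=+1$ if it is on the ray at $o$, and $D_n=-1$ otherwise. Let $S_n=D_1+\dots+D_n$.

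Take $m=\lambda\ell$, and identify the explored parts of the two rays with the two ends of $P_3$. The walks on $B^*$ and $\Theta(\ell,m)$ then agree until $\tau_m$, and $\sigma_3=S_m$.

*Step 1: the cycle.* The restriction to $B$ is ORRW on a cycle of length $2\ell$. Up to its cover time, this is ORRW on $\mathbb Z$ up to the $2\ell$th innovation. For this walk, $\frac12(\sigma_1+\sigma_2)=\ell-|K_{2\ell}-\ell|$. By Lemma 5, its mean $V$ satisfies

$$V-R=\big(\tfrac12-\mu+o(1)\big)\ell\qquad(\ell\to\infty). \tag{4}$$

Let $N$ be the number of ray innovations before $B$ is covered. Then $N=I_o(L_o)+I_w(L_w)$, with the local times taken when $B$ is covered. By restriction, the ray processes $I_o,I_w$ are independent of these local times. Lemmas 3 and 4 give

$$\mathbb EN\le C\ell,\qquad\text{so}\qquad \mathbb P(N\ge m)\le C/\lambda .$$

On $\{N<m\}$ the cycle is covered before $\tau_m$. Since $|\sigma_1|,|\sigma_2|\le\ell$, the mean of $\frac12(\sigma_1+\sigma_2)$ is therefore $V+O(\ell/\lambda)$. This holds both for its final value on $\Theta(\ell,m)$ and for its value at time $\tau_m$ on $B^*$.

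*Step 2: a martingale identity.* Define $h$ on $B^*$ as follows. At distance $k\ge 0$ along the ray at $o$, put $h=R/2+k$. At distance $k\ge 0$ along the ray at $w$, put $h=-R/2-k$. Interpolate linearly on $P_1$ and $P_2$. Then $\Delta h=0$ everywhere, and

$$h(X_{\tau_m})=\tfrac12S_m+\tfrac12(m+R)D_m,\qquad F_h(\tau_m)=S_m-\tfrac12(\sigma_1+\sigma_2)(\tau_m).$$

The martingale (2) starts at $R/2$ and is bounded up to $\tau_m$. Optional stopping gives

$$(2a-1)\,\mathbb ES_m=R+2(a-1)V-(m+R)\,\mathbb ED_m+O(\ell/\lambda).$$

Consequently,

$$(2a-1)\,\mathbb E\chi=V-R+(m+R)\,\mathbb ED_m+O(\ell/\lambda). \tag{5}$$

*Step 3: the direction is forgotten.* If $B$ is covered before $\tau_k$, then (3) applies with $\rho=k+R$. Thus

$$\mathbb E[D_{k+1}\mid\mathcal F_{\tau_k}]=\frac{k+R}{k+R+2a}\,D_k .$$

The event $\{N=n\}$ belongs to $\mathcal F_{\tau_{n+1}}$. On this event, if $n<m$, then

$$\big|\mathbb E[D_m\mid\mathcal F_{\tau_{n+1}}]\big|\le\prod_{k=n+1}^{m-1}\frac{k+R}{k+R+2}\le\Big(\frac{n+R+2}{m}\Big)^2 .$$

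Put $Q=(N+R+2)/\ell$, which does not depend on $\lambda$. On $\{N\ge m\}$ we have $Q\ge\lambda$. Hence $|\mathbb ED_{\lambda\ell}|\le\mathbb E\min(1,Q^2/\lambda^2)$, and

$$\sum_{\lambda\ge1}|\mathbb ED_{\lambda\ell}|\le2\,\mathbb EQ\le C' \tag{6}$$

uniformly in $\ell$.

*Step 4: choice of $\lambda$.* Put $\varepsilon=(\frac12-\mu)/4$. Choose $\lambda_0$ so that the error term in (5) is at most $\varepsilon\ell$ in absolute value for $\lambda\ge\lambda_0$. Choose $\lambda_1$ with

$$\sum_{\lambda=\lambda_0}^{\lambda_1}\frac{\varepsilon}{\lambda+1}>C'.$$

By (6), for each $\ell$ some $\lambda\in[\lambda_0,\lambda_1]$ satisfies $(\lambda+1)|\mathbb ED_{\lambda\ell}|\le\varepsilon$. One such $\lambda$ occurs for infinitely many even $\ell$. For all large $\ell$ among these, (4) and (5) give $(2a-1)\mathbb E\chi\ge\varepsilon\ell$. ∎

## 4. Contracting small junctions

Fix finitely many disjoint finite trees, called *junctions*. Join them by finitely many internally disjoint *long paths*. Each long path $P$ connects prescribed vertices of two different junctions and has length $m_P=\lambda_P\ell$, where $\lambda_P$ is a fixed positive integer.

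Assume the resulting graph $G_\ell$ is connected. Let $\bar G_\ell$ be obtained by contracting each junction to a point. Start the walks at a fixed junction vertex and at its image.

**Lemma 7.** Let $a>1$. The walks on $G_\ell$ and $\bar G_\ell$ can be coupled so that, with probability tending to $1$ as $\ell\to\infty$, every edge of every long path is first crossed in the same direction by both walks.

*Proof.*

*The coupling.* Call the two ends of a long path $P$ its *arms* $\alpha,\alpha'$. Write $L_\alpha$ for the local time at the junction vertex where $\alpha$ is attached, called its *base*. Take the following independent data:

- for each arm, a copy $I_\alpha$ of the process in Lemma 4;
- for each arm, a Poisson process $\Pi_\alpha$ of rate $a/m_P$;
- for each long path, a uniform variable $U_P$ on $[0,1]$.

Junction edges use their own clocks. The walk, observed only on junction vertices, is generated by two further rules.

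1. While $P$ has uncrossed edges, $I_\alpha(L_\alpha)$ of its edges have been crossed from the end $\alpha$. Suppose $L_\alpha$ reaches a jump time of $I_\alpha$ at which $I_\alpha(L_\alpha)+j\ge m_P$, where $j=I_{\alpha'}(L_{\alpha'})$. Then $P$ is *completed*, with $j$ edges first crossed from $\alpha'$ and $m_P-j$ from $\alpha$. The walker moves to the base of $\alpha'$ if $U_P>j/m_P$, and otherwise stays at the base of $\alpha$.
2. After $P$ is completed, the walker moves to the base of $\alpha'$ whenever $L_\alpha$ reaches a point of $\Pi_\alpha$.

These rules give the correct law. Before completion, the two arms behave as separate rays. At completion, the walker is at distance $j$ from the base of $\alpha'$ on a path of equal weights, so gambler's ruin applies. Afterwards the path has conductance $a/m_P$.

Use the same data for both graphs.

*A good event.* The *marks* of $\alpha$ are the jump times of $I_\alpha$ and the points of $\Pi_\alpha$. For a small $\eta>0$, call a mark *early* if it is at most $\eta\ell$, and *late* otherwise.

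Choose in turn $\Lambda$ large, $\eta$ small, $\varepsilon\in(0,1)$ small and $\ell$ large. We claim that the following then hold in both graphs with probability arbitrarily close to $1$.

- **(a)** Up to the cover time, all junction vertices have local time less than $\Lambda\ell$.
- **(b)** No $\Pi_\alpha$ has an early point. Also, $I_\alpha(\eta\ell)+j<m_P$ for every arm $\alpha$ and every value $j<m_P$ taken by $I_{\alpha'}$.
- **(c)** At each junction, the late marks of its arms up to $(\Lambda+1)\ell$, together with the point $\eta\ell$, are at mutual distances greater than $\varepsilon\ell$.
- **(d)** Up to the cover time, the local times of any two vertices in the same junction differ by at most $\varepsilon\ell$.

Property (a) follows from Lemma 3 and Markov's inequality, because the cycle rank and the number of leaves do not depend on $\ell$.

For (b), an early Poisson point has probability $O(\eta)$. By Lemma 4, the event $I_\alpha(\eta\ell)>\sqrt\eta\,\ell$ has probability $O(\sqrt\eta)$. So does the event that $I_{\alpha'}$ takes a value in $[m_P-\sqrt\eta\,\ell,\,m_P)$.

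For (c), Lemma 4 gives $I_\alpha(\eta\ell)\ge\eta^2\ell$ for all arms, except with probability $O(\eta)+o(1)$. In that case the late marks of each arm arrive at rate at most $a(\eta^{-2}+1)/\ell$. They can be obtained by thinning independent Poisson processes of this rate. Hence (c) then fails with probability at most $C(\eta,\Lambda)\varepsilon$.

For (d), stop the walk at the cover time, or earlier if a junction local time reaches $\Lambda\ell$. Let $J$ be the number of passages between junctions up to then. It is at most the number of long paths plus the number of points of the $\Pi_\alpha$ in $[0,\Lambda\ell]$. So $\mathbb EJ$ is bounded in $\ell$.

A junction edge $\{p,q\}$ separates its tree, so $|n_{pq}-n_{qp}|\le J+1$. By (1),

$$a|L_p-L_q|\le J+a+|M_{pq}|+|M_{qp}|.$$

By Doob's inequality, the suprema of the stopped martingales are $O(\sqrt\ell)$ in $L^2$. Together with (a), this proves (d).

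*The walks agree on the good event.* By (b), an early mark never completes a path and never moves the walker to another junction.

Suppose a late mark $s$ is reached at some junction. Let $\gamma$ be any other arm at that junction. By (d), $|L_\gamma-s|\le\varepsilon\ell$. By (a) and (c), $\gamma$ has no mark within distance $\varepsilon\ell$ of $s$. Thus $I_\gamma(L_\gamma)=I_\gamma(s)$, and the late marks at each junction are reached in increasing order.

Let $s_z$ be the last late mark reached at junction $z$, with $s_z=0$ if there is none. If the walker is in $z$, the next late mark it reaches is the smallest late mark at $z$ exceeding $s_z$. Every other junction $z'$ is either unvisited or was last left at the mark $s_{z'}$. Its arms therefore satisfy $I_\gamma(L_\gamma)=I_\gamma(s_{z'})$.

So the next late mark, and its effect under rules 1 and 2, are determined by the common data, the current junction, the numbers $s_z$ and the set of completed paths. By induction these agree in the two graphs until all long paths are completed. In particular, each path is completed with the same split of directions. ∎

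## 5. Chains of finite graphs

Let $H$ be a finite connected graph with distinct terminals $u,v$. Let $h$ be harmonic off $\{u,v\}$, with $h(u)=0$ and $h(v)=1$. For ORRW($a$) on $H$, define

$$\delta=-(a-1)\,\mathbb E_uF_h,\qquad \delta'=(a-1)\,\mathbb E_vF_h, \tag{7}$$

where the subscript is the starting vertex. Exchanging the terminals exchanges $\delta$ and $\delta'$.

The *half-chain* of $H$ consists of copies $H_0,H_1,\dots$ joined in series, where $H_n$ has terminals $u=z_n$ and $v=z_{n+1}$. The *chain* is defined in the same way with $n\in\mathbb Z$.

The following criterion and its proof follow the branching-process method for excited random walks [2, 11].

**Proposition 8.** Let $a\ge1$, and start ORRW($a$) at $z_0$ on the half-chain. It is recurrent if $\delta<1$ and transient if $\delta>1$. If $\delta>2$, the number of steps it makes in $H_0$ has finite mean.

*Proof.*

*One copy.* Let $\mathcal C=\Delta h(u)=-\Delta h(v)$ be the effective conductance of $H$, and put $r=1/(a\mathcal C)$. For the walk on $H$ started at $u$, let $Y(x)$ be the local time at $v$ when the local time at $u$ first reaches $x$. In particular, $Y(0)=0$.

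Let $\kappa$ be the first time at which $H$ is covered and the walker is at $u$. It has an exponential tail, since the position and the set of crossed edges form a finite Markov chain. Put $A_u=L_u(\kappa)$ and $A_v=L_v(\kappa)$. Optional stopping in (2) gives

$$\mathbb E(A_v-A_u)=r\delta .$$

After $\kappa$, excursions from $u$ that hit $v$ occur at rate $1/r$ in local time. Each adds an independent exponential amount of mean $r$ to $L_v$. Hence, on $\{A_u<x\}$,

$$Y(x)=A_v+\Sigma(x-A_u),$$

where $\Sigma$ is a compound Poisson process independent of $(A_u,A_v)$. The variable $\Sigma(t)$ has mean $t$ and variance $2rt$. On $\{A_u\ge x\}$ we have $Y(x)\le A_v$.

It follows that $\xi=Y(x)-x$ satisfies, as $x\to\infty$,

$$\mathbb E\xi=r\delta+o(1),\qquad \mathbb E\xi^2=2rx+O(1),\qquad \mathbb E\xi^{2k}=O(x^k)\quad\text{for each }k\ge1 .$$

Let $f(x)=(1+x)^{-p}$ for some $p>0$, or let $f(x)=\log(1+x)$, in which case put $p=0$. The event $|\xi|>x/2$ has probability smaller than any power of $1/x$. Taylor expansion on its complement gives

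$$\mathbb Ef(Y(x))-f(x)=rf'(x)\,\big(\delta-1-p+o(1)\big). \tag{8}$$

*The half-chain.* The copies $H_n$ are edge-disjoint pieces, so they define independent copies $Y_n$ of $Y$. Put $Z_0=x$ and $Z_{n+1}=Y_n(Z_n)$. This is a Markov chain absorbed at $0$.

Run the walk on the finite graph $H_0\cup\dots\cup H_{n-1}$ until its local time at $z_0$ reaches $x$. At that moment each restricted walk that has started is at its left terminal. By induction on $k$, the local time at $z_k$ equals $Z_k$. So $z_n$ has been visited if and only if $Z_n>0$.

This finite walk agrees with the half-chain walk until $z_n$ is hit. Therefore

$$\mathbb P(L_{z_0}\text{ ever reaches }x)=\mathbb P(Z\text{ is absorbed}\mid Z_0=x). \tag{9}$$

Suppose $\delta<1$. From any bounded set, $Z$ jumps to $0$ with probability bounded below. So $Z$ is either absorbed or tends to infinity. By (8), $\log(1+Z_n)$ is a nonnegative supermartingale while $Z_n$ exceeds some constant $x_0$, which excludes the second alternative. Thus (9) equals $1$ for every $x$, and the walk is recurrent.

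Suppose $\delta>1$, and take $0<p<\delta-1$. By (8), $(1+Z_n)^{-p}$ is a supermartingale while $Z_n$ exceeds some $x_0$. So (9) is at most $\big((1+x_0)/(1+x)\big)^p$. Hence $L_{z_0}(\infty)<\infty$ almost surely, and the walk is transient.

If $\delta>2$, we may take $p>1$, which gives $\mathbb EL_{z_0}(\infty)<\infty$. For neighbouring vertices $y,z$, all jump rates lie in $[1,a]$, so at time $\infty$

$$\mathbb EL_y\le\mathbb E\,n_{yz}\le\mathbb E\,\#\{\text{departures from }z\}\le a\deg(z)\,\mathbb EL_z .$$

Thus every vertex has finite expected local time and a finite expected number of departures. This proves the last assertion. ∎

**Lemma 9.** For fixed $H$, the numbers $\delta$ and $\delta'$ are continuous in $a$, vanish at $a=1$, and tend to $-\infty$ as $a\to\infty$.

*Proof.* Use the Green function from Lemma 3. From position $x$, the next innovation crosses a given uncrossed directed edge $(p,q)$ with probability $\mathcal G(x,p)$. This is continuous in $a$, and there are finitely many possible innovation sequences. Continuity follows, and (7) gives the value at $a=1$.

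A unit current carries at most one unit through each edge. So $\mathcal G(x,\cdot)$ changes by at most $1/a$ across a crossed edge. As $a\to\infty$, the next innovation therefore becomes uniform among the uncrossed directed edges whose tail has been visited, as observed in [9, 14].

The limiting innovation sequence is generated by a growth process in which each such directed edge fires at rate $1$. Start it at $u$. Let $t_p$ be the time at which the vertex $p$ is reached, and $t_e$ the time at which the edge $e=\{p,q\}$ fires. The probability that $e$ fires from $p$ is $\mathbb E(t_e-t_p)$. Writing $g(p)=\mathbb Et_p$, we obtain

$$\lim_{a\to\infty}\mathbb E_uF_h=\sum_{\{p,q\}}(g(q)-g(p))(h(q)-h(p))=-\sum_pg(p)\Delta h(p)=\mathcal C\,g(v)>0 .$$

Hence $\delta\to-\infty$. Exchanging the terminals gives the same for $\delta'$. ∎

## 6. The construction

**Proposition 10.** For every $a>1$ there is a finite graph $H$ with $\delta>2$ and $\delta'<0$ whose chain is a periodic induced subgraph of a strip, with maximum degree $3$.

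*Proof.* Take $c$ and $\lambda$ from Proposition 6. Fix an integer $K$ with

$$(a-1)\Big(\frac{Kc}{2\lambda+1}-1\Big)>2, \tag{10}$$

and put $W=4K+4$. Let $\ell\to\infty$ through the even integers supplied by Proposition 6. Intervals below denote lattice segments.

*The graph.* The central junction $T_0$ is the union of:

- the *base* $[-W-1,W+1]\times\{0\}$, with left end $u$ and right end $v$;
- the *right branch*, made of $\{W\}\times[0,2]$ and $[4,W]\times\{2\}$;
- the *left branch*, made of $\{-W\}\times[0,2]$, of $[-W,-4]\times\{2\}$, and of the segments $\{-4k\}\times[2,2+12k]$ for $1\le k\le K$.

For each $1\le k\le K$, add the junction $T_k=[4k,4k+2]\times\{\ell+2\}$ and three long paths:

- the vertical segments $\{4k\}\times[2,\ell+2]$ and $\{4k+2\}\times[2,\ell+2]$, each of length $\ell$;
- an arch that rises from $(4k,\ell+2)$ to height $y_k=(\lambda+1)\ell/2+2+2k$, runs left to $(-4k,y_k)$, and descends to $(-4k,2+12k)$.

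The arch has length $(y_k-\ell-2)+8k+(y_k-2-12k)=\lambda\ell$.

The arches are nested, and distinct parallel segments are at distance at least $2$. So for large $\ell$ the resulting graph $H$ is an induced subgraph of $\mathbb Z^2$ of maximum degree $3$. The same holds for its chain, which is the union of its translates by multiples of $(2W+2,0)$.

*The circulations.* Contracting the junctions gives $K$ copies of $\Theta(\ell,\lambda\ell)$ that share only the vertex $o$, the image of $T_0$. Each copy is a piece. Let $\chi_k$ be the circulation of the $k$th triple of long paths in $H$.

Since $|\chi_k|\le(\lambda+1)\ell$, Lemma 7 and Proposition 6 give

$$\mathbb E\chi_k\ge(c-o(1))\,\ell , \tag{11}$$

whether the walk on $H$ starts at $u$ or at $v$.

*The harmonic function.* We have $0\le h\le1$, and $h$ is linear on each long path. So its increments there are $O(1/\ell)$. By conservation of current, its increments are $O(1/\ell)$ on every junction edge outside the base, and $1/(2W+2)+O(1/\ell)$ along the base.

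Thus $h$ on the right branch exceeds $h$ on the left branch by $W/(W+1)+O(1/\ell)$. Each triple of long paths has resistance $(\lambda+\frac12)\ell+O(1)$. Put

$$\iota=\frac{W}{(W+1)(\lambda+\frac12)\ell}\ \ge\ \frac1{(2\lambda+1)\ell}.$$

Moving from $T_0$ towards $T_k$, the function $h$ decreases by $\iota/2+O(\ell^{-2})$ per edge on each vertical path. It increases by $\iota+O(\ell^{-2})$ per edge on the arch.

The $k$th triple therefore contributes $-\iota\chi_k+O(1/\ell)$ to $F_h$. All junction edges together contribute at most $1+O(1/\ell)$. By (11), from either terminal,

$$\mathbb EF_h\le1-\frac{Kc}{2\lambda+1}+o(1).$$

By (7) and (10), $\delta>2$ and $\delta'<-2$ for large $\ell$. ∎

### Proof of Theorem 1

Let $G$ be the chain from Proposition 10, translated so that $z_0$ is the origin. Its two halves are pieces, with parameters $\delta$ on the right and $\delta'$ on the left.

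By Lemma 9, both parameters are less than $1$ when the reinforcement is close to $1$ or is large. Both halves are then recurrent by Proposition 8, and hence so is the walk on $G$. This proves part 2.

At reinforcement $a$, the left half is recurrent and the right half is transient. The walk on the right half accumulates only finite local time at $z_0$. The walk on the left half reaches that local time after a finite number $\theta_-$ of steps. So the walk on $G$ escapes to the right almost surely.

It remains to find the speed. For $n\ge0$, let $\theta_n$ be the total number of steps made in $H_n$. By restriction, $\theta_n$ is a fixed function of the clocks of $H_n,H_{n+1},\dots$. The sequence $(\theta_n)$ is therefore stationary and ergodic. By Proposition 8, $1\le\mathbb E\theta_0<\infty$.

Call $n\ge0$ *good* if the walk never visits $z_n$ after first hitting $z_{n+k}$. By transience, we can fix $k$ so that this has positive probability. The indicators of goodness are also stationary and ergodic. Hence the good indices $n_1<n_2<\cdots$ satisfy $n_{j+1}/n_j\to1$ almost surely.

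Suppose step $t$ occurs between the hitting times of $z_{n_j+k}$ and $z_{n_{j+1}+k}$. Then the walker lies between $z_{n_j}$ and $z_{n_{j+1}+k}$, and

$$\sum_{0\le n<n_j}\theta_n\ \le\ t\ \le\ \theta_-+\sum_{0\le n<n_{j+1}+k}\theta_n .$$

The ergodic theorem now gives part 1, with $s=(2W+2)/\mathbb E\theta_0$. ∎

### Proof of Theorem 2

For each graph $H$ constructed in Proposition 10, the set of $a>1$ with $\delta>1$ is open, by Lemma 9. These sets cover $(1,\infty)$. So countably many of them do, say those of $H^{(1)},H^{(2)},\dots$.

Place the half-chains of these graphs in horizontal strips at mutual distance at least $2$, each starting on the line $\{0\}\times\mathbb Z$. Add the line $\{-1\}\times\mathbb Z$, and join the first vertex of each half-chain to it by one horizontal edge. The result is a connected induced subgraph of $\mathbb Z^2$ of maximum degree $3$, in which each half-chain is a piece. Start the walk on the added line.

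Fix $a>1$ and choose $j$ such that $H^{(j)}$ has $\delta>1$. If some vertex is visited infinitely often, then almost surely all are. In that case the walk restricted to the $j$th half-chain runs forever and visits its first vertex infinitely often. By Proposition 8, this has probability zero. ∎

**Remark.** In Theorem 1, join each missing vertex of the strip to the vertex below it. This adds only finite dead ends, which do not affect transience, by restriction. So for every $a>1$, one can delete a periodic set of edges from some strip, keeping it connected, so that ORRW($a$) is transient.

## References

1. G. Amir, I. Benjamini, O. Gurel-Gurevich and G. Kozma, *Random walk in changing environment*, Stochastic Process. Appl. 130 (2020). arXiv:1504.04870.
2. A.-L. Basdevant and A. Singh, *On the speed of a cookie random walk*, Probab. Theory Related Fields 141 (2008).
3. A. Bou-Rabee and Y. Peres, *Once-reinforced random walk on $\mathbb Z^d$ has range exponent at least $d/(d+1)$*, arXiv:2610.00090.
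4. A. Collevecchio, D. Kious and V. Sidoravicius, *The branching-ruin number and the critical parameter of once-reinforced random walk on trees*, Comm. Pure Appl. Math. 73 (2020).
5. B. Davis, *Reinforced random walk*, Probab. Theory Related Fields 84 (1990).
6. A. Dembo, R. Huang and V. Sidoravicius, *Monotone interaction of walk and graph: recurrence versus transience*, Electron. Commun. Probab. 19 (2014), no. 76.
7. D. Elboim and G. Kozma, *Once-reinforced random walk in high dimensions*, arXiv:2601.17972.
8. J. Engländer and S. Volkov, *Turning a coin over instead of tossing it*, J. Theoret. Probab. 31 (2018).
9. D. Kious, B. Schapira and A. Singh, *Once reinforced random walk on $\mathbb Z\times\Gamma$*, Ann. Inst. H. Poincaré Probab. Statist. 57 (2021). arXiv:1807.07167.
10. D. Kious and V. Sidoravicius, *Phase transition for the once-reinforced random walk on $\mathbb Z^d$-like trees*, Ann. Probab. 46 (2018). arXiv:1604.07631.
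11. E. Kosygina and M. Zerner, *Positively and negatively excited random walks on integers, with branching processes*, Electron. J. Probab. 13 (2008).
12. J. Luo, A. Ephremides and N. Pappas, *Innovation-based sampling for new information*, arXiv:2609.37757.
13. T. Sellke, *Recurrence of reinforced random walk on a ladder*, Electron. J. Probab. 11 (2006), 301–310.
14. M. Vervoort, *Reinforced random walks*, manuscript, 2002.
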